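\documentclass[a4paper]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage[top=1in, bottom=1.25in, left=1.25in, right=1.25in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}

\title{Sylow subloops of Bol loops of odd order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Glauberman proved the theorems of Sylow and Hall for Bruck loops and for Moufang loops of odd order. Both classes consist of Bol loops, and arbitrary Bol loops of odd order are known to satisfy the theorems of Lagrange and Cauchy. We show that they need not satisfy the theorems of Sylow and Hall. The smallest counterexample has order $63$.

More precisely, for $n$ odd and $p$ an odd prime, every Bol loop of order $n$ has a Sylow $p$-subloop if and only if there is no prime $r\neq p$ such that $p^2r^{e(p-1)/2}$ divides $n$, where $e$ is the order of $r$ modulo $p$. We also show that every Bol loop of odd order has an isotope with Hall $\pi$-subloops for all sets of primes $\pi$.
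\end{abstract}

\section{Introduction}

A (right) Bol loop is a loop satisfying the identity $((zx)y)x=z((xy)x)$. Groups, Moufang loops and Bruck loops are all Bol loops, and much of the work on finite Bol loops asks which of the basic theorems on finite groups remain true for them.

For loops of odd order, this line of work begins with Glauberman \cite{Glaub64, Glaub68}. He showed that Bruck loops and Moufang loops of odd order are solvable and satisfy the theorems of Lagrange, Cauchy, Sylow and Hall. Using Aschbacher's twisted subgroups \cite{Asch98}, Foguel, Kinyon and Phillips \cite{FKP06} later extended the theorems of Lagrange and Cauchy to all Bol loops of odd order. Solvability does not extend, since Nagy \cite{Nagy08} found a simple Bol loop of order $3^4\cdot 13$.

In even order, Sylow's theorem is false. Indeed, Nagy \cite{Nagy09} and Baumeister and Stein \cite{BS10} constructed a Bol loop of order $96$ and exponent $2$, and this loop has no subloop of order $3$. In odd order, Cauchy's theorem provides a Sylow $p$-subloop whenever $p^2$ does not divide the order. This covers, for instance, the loops of order $pq$ studied by Kinyon, Nagy and Vojt\v{e}chovsk\'y \cite{KNV17}. To the best of our knowledge, it has remained open whether every Bol loop of odd order has Sylow subloops, or more generally Hall subloops. We answer both questions in the negative and determine all odd orders for which Sylow's theorem fails.

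Our counterexamples are built on a group from the work of Mamontov, Staroletov and Whybrow \cite{MSW19} on Majorana algebras. They replace a non-associative algebra by a group with a normal set of involutions and study the minimal configurations generated by three of these involutions. When the group is finite and all products of two distinct involutions have odd prime order $p$, they apply Glauberman's $Z^*$-theorem and find just two minimal groups that are not dihedral, namely $p^2:2$ and $p^{1+2}:2$.

A Bol loop also carries a normal set of involutions, its Bol reflections \cite{FN93}, and in odd order the $Z^*$-theorem applies to them. The two groups above then represent the two possible behaviours. If the reflections belonging to the prime $p$ generate an abelian group extended by an involution, as in $p^2:2$, then a Sylow $p$-subloop exists. The group $p^{1+2}:2$, acting on a module of coprime order, produces counterexamples, and their orders account for every order in which a counterexample exists.

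In Section~\ref{sec:groups} we state and prove the group-theoretic form of our results. In Section~\ref{sec:loops} we recall how to pass between loops and groups and deduce the main result, Theorem~\ref{t:main}. We finish with examples in which Sylow's theorem fails as badly as Cauchy's theorem permits. No computer calculations are used.

\section{Sharply transitive sets of inverted elements}
\label{sec:groups}

All groups are finite and act on the right. Let $G$ be a group of odd order and let $t$ be an automorphism of $G$ with $t^2=1$. For a $t$-invariant subgroup or section $A$ of $G$, put
\[
I(A)=\{g\in A \mid g^t=g^{-1}\}.
\]

\begin{defn}
Suppose that $G$ acts on a set $\Omega$. We call $(G,t,\Omega)$ a \emph{sharp triple} if, for all $x,y\in\Omega$, there is exactly one $k\in I(G)$ with $x^k=y$. Its \emph{degree} is $n=|\Omega|=|I(G)|$.

Let $\pi$ be a set of primes. A point $x\in\Omega$ is \emph{$\pi$-good} if $G$ has a $t$-invariant subgroup $A$ such that $|x^A|=|I(A)|=n_\pi$.
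\end{defn}

Distinct elements of $I(G)$ send $x$ to distinct points. Hence $|x^A|\geq|I(A)|$ for every $t$-invariant subgroup $A$. We shall see in Section~\ref{sec:loops} that the cases of equality describe the subloops of a Bol loop.

\medskip
\noindent\textbf{Notation.} We write $n_\pi$ for the $\pi$-part of an integer $n$ and $O_\pi(G)$ for the largest normal $\pi$-subgroup of $G$, and we abbreviate $\{p\}$ to $p$. For distinct odd primes $p$ and $r$, let $e(p,r)$ be the multiplicative order of $r$ modulo $p$ and put
\[
d(p,r)=\frac{(p-1)\,e(p,r)}{2}.
\]

This section is devoted to the following result.

\begin{thm}\label{t:triples}
Let $p$ be an odd prime.
\begin{enumerate}[(i)]
\item Every sharp triple has a point that is $\pi$-good for all sets of primes $\pi$.
\item If a sharp triple of degree $n$ has a point that is not $p$-good, then $p^2r^{d(p,r)}$ divides $n$ for some odd prime $r\neq p$.
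\item For every odd prime $r\neq p$, there is a sharp triple of degree $p^2r^{d(p,r)}$ with a point $x$ such that no $t$-invariant subgroup $A$ satisfies $|x^A|=|I(A)|=p^a$ with $a\geq 2$. In particular, $x$ is not $p$-good.
\end{enumerate}
\end{thm}

\subsection{Sharp triples: preliminaries}

By the Feit--Thompson theorem \cite{FT63}, $G$ is solvable. We collect some standard facts on coprime action; see \cite[Lemma 10.4.1]{Gor68} and \cite[Section 8.2]{KS04}.

\begin{lem}\label{l:coprime}
Let $A$ be a $t$-invariant subgroup or section of $G$.
\begin{enumerate}[(i)]
\item $I(A)=\{g^{-1}g^t\mid g\in A\}$ and so $[A,t]=\langle I(A)\rangle$. Moreover, $A=C_A(t)I(A)$ and $|A|=|C_A(t)|\,|I(A)|$.
\item If $N$ is a $t$-invariant normal subgroup of $A$, then $|I(A)|=|I(N)|\,|I(A/N)|$.
\item Every $t$-invariant $\pi$-subgroup of $A$ lies in a $t$-invariant Hall $\pi$-subgroup of $A$, and any two $t$-invariant Hall $\pi$-subgroups are conjugate under $C_A(t)$.
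\end{enumerate}
\end{lem}

\begin{lem}\label{l:hall}
Let $A$ be a $t$-invariant subgroup of $G$ and let $P$ be a $t$-invariant Hall $\pi$-subgroup of $A$. Then $|I(P)|=|I(A)|_\pi$. If $|I(A)|$ is a $\pi$-number, then $[A,t]$ is a $\pi$-group.
\end{lem}

\begin{proof}
By Lemma~\ref{l:coprime}(iii), a Hall $\pi$-subgroup of $C_A(t)$ lies in a conjugate of $P$ under $C_A(t)$. Thus $|C_P(t)|=|C_A(t)|_\pi$, and the first claim follows from Lemma~\ref{l:coprime}(i). If $|I(A)|$ is a $\pi$-number, then $I(P)=I(A)$ and hence $[A,t]\leq P$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:triples}: parts (i) and (ii)}

Throughout this subsection, $(G,t,\Omega)$ is a sharp triple of degree $n$.

\begin{proof}[Proof of Theorem~\ref{t:triples}(i)]
For each prime $q$ dividing $|G|$, choose a $t$-invariant Hall $q'$-subgroup $P^{(q)}$ of $G$. Fix $y\in\Omega$ and choose, for each such $q$, a Hall $q'$-subgroup $L^{(q)}$ of $G$ that contains a Hall $q'$-subgroup of the stabiliser $G_y$. Any two complement bases of a solvable group are conjugate \cite[Section I.4]{DH92}. So there is a single $g\in G$ with $P^{(q)}=(L^{(q)})^g$ for all $q$.

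Put $x=y^g$. Then $P^{(q)}\cap G_x$ is a Hall $q'$-subgroup of $G_x$ for each $q$. Given $\pi$, let $P$ be the intersection of the $P^{(q)}$ with $q\notin\pi$. These subgroups have pairwise coprime indices, so $P$ is a $t$-invariant Hall $\pi$-subgroup of $G$ and $P\cap G_x$ is a Hall $\pi$-subgroup of $G_x$. Hence $|x^P|=|G:G_x|_\pi=n_\pi$, and this equals $|I(P)|$ by Lemma~\ref{l:hall}.
\end{proof}

For part (ii), we first show that a point can fail to be good only if certain inverted elements do not commute.

\begin{prop}\label{p:abelian}
Let $P$ be a $t$-invariant Hall $\pi$-subgroup of $G$. If the derived subgroup of $[P,t]$ lies in $O_\pi(G)$, then every point of $\Omega$ is $\pi$-good.
\end{prop}

\begin{proof}
Let $x\in\Omega$, $N=O_\pi(G)$ and $\Delta=x^N$. Then $\Delta$ is a block for $G$. Let $M$ be its setwise stabiliser and put $J=I(G)\cap M$. An element $k\in I(G)$ lies in $M$ exactly when $x^k\in\Delta$. Hence $|J|=|\Delta|$, which is a $\pi$-number.

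The subgroup $\langle J\rangle$ is $t$-invariant and lies in $M$, so $I(\langle J\rangle)=J$. By Lemma~\ref{l:hall}, $\langle J\rangle$ is a $\pi$-group. Our hypothesis is preserved when $P$ is conjugated by an element of $C_G(t)$. By Lemma~\ref{l:coprime}(iii), we may therefore assume that $J\subseteq P$.

Put $B=[P,t]N\leq P$. Then $I(B)=I(P)$ and so $|I(B)|=n_\pi$. The group $B/N$ is abelian and is generated by inverted elements, so $t$ inverts all of its elements. Since $N\leq B\cap M$, it follows that $B\cap M$ is $t$-invariant. Also $I(B\cap M)=J$, because $J\subseteq I(P)\subseteq B$. Now Lemma~\ref{l:coprime}(ii) gives
\[
|\Delta|=|J|=|I(N)|\,|B\cap M:N| \qquad\text{and}\qquad |I(B)|=|I(N)|\,|B:N|.
\]
The orbit $x^B$ is a union of $|B:B\cap M|$ blocks of size $|\Delta|$. Thus
\[
|x^B|=|B:B\cap M|\,|\Delta|=|I(N)|\,|B:N|=|I(B)|=n_\pi,
\]
and $x$ is $\pi$-good.
\end{proof}

The next lemma measures how much room is needed for inverted elements not to commute. Equality is attained by the group $p^{1+2}:2$; see Section~\ref{sec:construction}.

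\begin{lem}\label{l:module}
Let $p$ and $r$ be distinct odd primes and let $R$ be a $p$-group with an automorphism $t$ such that $t^2=1$ and $R=\langle I(R)\rangle$. Let $W$ be a finite module for $R\rtimes\langle t\rangle$ over $\mathbb{F}_r$ on which $R'$ acts non-trivially. Then the $(-1)$-eigenspace of $t$ on $W$ has dimension at least $d(p,r)$.
\end{lem}

\begin{proof}
The kernel of $R$ on $W$ is $t$-invariant, so we may assume that $R$ is faithful on $W$ and non-abelian. Then the second centre $Z_2(R)$ is larger than $Z(R)$. By Lemma~\ref{l:coprime}(i), there is $u\in Z_2(R)\setminus Z(R)$ with $u^t=u^\varepsilon$, where $\varepsilon=\pm1$. Choose $y\in I(R)$ with $z=[u,y]\neq1$. Then $z\in Z(R)$. Commutation from $Z_2(R)\times R$ to $Z(R)$ is multiplicative in each variable, so
\[
z^t=[u^\varepsilon,y^{-1}]=z^{-\varepsilon}.
\]

Extend scalars to the algebraic closure of $\mathbb{F}_r$, over which $z$ and $u$ are diagonalisable. Let $\Lambda$ be the set of eigenvalues of $z$ other than $1$. It is non-empty, it consists of roots of unity of $p$-power order, and it is closed under $\zeta\mapsto\zeta^r$. Hence $|\Lambda|\geq e(p,r)$.

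For $\zeta\in\Lambda$, the $\zeta$-eigenspace $W_\zeta$ of $z$ is $R$-invariant. Since $yuy^{-1}=uz^{-1}$, the element $y$ maps the $\mu$-eigenspace of $u$ on $W_\zeta$ to its $\mu\zeta^{-1}$-eigenspace. So $u$ has at least $p$ distinct eigenvalues on $W_\zeta$.

Suppose that $\varepsilon=1$. Then $t$ interchanges $W_\zeta$ and $W_{\zeta^{-1}}$, and $\zeta\neq\zeta^{-1}$ for $\zeta\in\Lambda$. The $(-1)$-eigenspace of $t$ on $\bigoplus_{\zeta\in\Lambda}W_\zeta$ therefore has half the dimension of this sum. This is at least $p\,e(p,r)/2>d(p,r)$.

Suppose that $\varepsilon=-1$. Then $t$ preserves each $W_\zeta$ and interchanges the eigenspaces of $u$ for $\mu$ and $\mu^{-1}$ in it. At least $p-1$ eigenvalues $\mu$ of $u$ on $W_\zeta$ differ from $1$, and these satisfy $\mu\neq\mu^{-1}$ because $u$ has odd order. So the $(-1)$-eigenspace of $t$ on $W_\zeta$ has dimension at least $(p-1)/2$. Summing over $\Lambda$ gives the result.
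\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:triples}(ii)]
Let $P$ be a $t$-invariant Sylow $p$-subgroup of $G$ and put $R=[P,t]$, so that $I(R)=I(P)$ generates $R$. By Proposition~\ref{p:abelian}, we have $R'\not\leq O_p(G)$.

If $n_p=|I(P)|\leq p$, then $I(P)$ consists of the powers of a single element and $R$ is cyclic. This is not the case, so $p^2$ divides $n$.

Let $F$ be the Fitting subgroup of $G/O_p(G)$. It is a $p'$-group and, as $G$ is solvable, it contains its own centraliser. Hence $R'$ acts non-trivially on $F$. Take a series of $F$ whose terms are $t$-invariant and normal in $G/O_p(G)$ and whose factors are elementary abelian. By coprime action, $R'$ acts non-trivially on one of these factors, say $W$. Then $W$ is an $r$-group for some odd prime $r\neq p$, and $r^{d(p,r)}$ divides $|I(W)|$ by Lemma~\ref{l:module}. Finally, $|I(W)|$ divides $|I(G)|=n$ by Lemma~\ref{l:coprime}(ii).
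\end{proof}

\subsection{Proof of Theorem~\ref{t:triples}: part (iii)}
\label{sec:construction}

We begin with a general source of sharp triples.

\begin{lem}\label{l:class}
Let $G$ have odd order, let $t$ be an automorphism of order $2$ and let $D$ be the conjugacy class of $t$ in $G\rtimes\langle t\rangle$. If $G$ acts on $D$ by conjugation, then $(G,t,D)$ is a sharp triple.
\end{lem}

\begin{proof}
By Lemma~\ref{l:coprime}(i), $I(G)=\{at\mid a\in D\}$. If $x,y\in D$, then $xy$ has odd order, so some involution $a\in\langle x,y\rangle$ satisfies $x^a=y$. This involution lies in $D$. Thus $a\mapsto x^a$ maps $D$ onto $D$ and is therefore a bijection. Composing with conjugation by $t$, we see that $k\mapsto x^k$ is a bijection from $I(G)$ to $D$.
\end{proof}

In such a triple, the point $t$ is $\pi$-good for every $\pi$. We obtain bad points by translating $t$ in an affine group.

\begin{lem}\label{l:affine}
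Let $p$ and $r$ be distinct odd primes, let $P$ be a $p$-group with an automorphism $t$ of order $2$ and let $V$ be a finite module for $P\rtimes\langle t\rangle$ over $\mathbb{F}_r$. Suppose that $v\in I(V)$ has trivial stabiliser in $C_P(t)$. Put $G=V\rtimes P$ and consider the point $x=t^v$ of the triple $(G,t,D)$ from Lemma~\ref{l:class}.

If a $t$-invariant subgroup $A$ of $G$ satisfies $|x^A|=|I(A)|=p^a$, then $I(P)$ contains a subgroup of order $p^a$.
\end{lem}

\begin{proof}
We have $I([A,t])=I(A)$ and $|I(A)|\leq|x^{[A,t]}|\leq|x^A|$. So we may replace $A$ by $[A,t]$, which is a $p$-group by Lemma~\ref{l:hall}. Since $C_G(t)=C_P(t)C_V(t)$, Lemma~\ref{l:coprime}(iii) gives $w\in C_V(t)$ with $A\leq P^w$. The element $w$ commutes with both $t$ and $v$, so it fixes $x$. After conjugating by $w^{-1}$, we may assume that $A\leq P$.

Writing $V$ multiplicatively, we have $x=tv^2$, and so $x^g=t^g(v^g)^2$ for $g\in P$. Thus $g$ fixes $x$ if and only if $g$ centralises $t$ and fixes $v$. By the choice of $v$, this forces $g=1$. Hence $|A|=|x^A|=|I(A)|$, and $A$ is a subgroup of order $p^a$ contained in $I(P)$.
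\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:triples}(iii)]
Let $\mathbb{F}$ be the field of order $r^{e(p,r)}$ and let $\zeta\in\mathbb{F}$ be a primitive $p$-th root of unity. Let $V$ be the vector space over $\mathbb{F}$ with basis $\{b_j\mid j\in\mathbb{Z}/p\mathbb{Z}\}$ and define linear maps
\[
\alpha: b_j\mapsto\zeta^jb_j,\qquad \beta: b_j\mapsto b_{j+1},\qquad t: b_j\mapsto b_{-j}.
\]
The commutator of $\alpha$ and $\beta$ generates the group $Z$ of scalars that are powers of $\zeta$. So $P=\langle\alpha,\beta\rangle$ is extraspecial of order $p^3$. The involution $t$ inverts $\alpha$ and $\beta$ and centralises $Z$. Thus $P\rtimes\langle t\rangle$ is the group $p^{1+2}:2$ of \cite[Theorem 2.2(v) and Section 2.3]{MSW19}, and we have $C_P(t)=Z$ and $|I(P)|=p^2$.

The vectors $b_j-b_{-j}$ with $1\leq j\leq(p-1)/2$ form a basis of $I(V)$ over $\mathbb{F}$. Hence $|I(V)|=r^{d(p,r)}$ and, for $G=V\rtimes P$, the triple $(G,t,D)$ has degree $p^2r^{d(p,r)}$.

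The vector $v=b_1-b_{-1}$ lies in $I(V)$ and has trivial stabiliser in $Z$. The set $I(P)$ has $p^2$ elements and generates a group of order $p^3$, so every subgroup that it contains has order at most $p$. The result now follows from Lemma~\ref{l:affine} with $x=t^v$.
\end{proof}

\section{Bol loops}
\label{sec:loops}

We now show that Bol loops of odd order are the same as sharp triples with a chosen point, and translate the results of Section~\ref{sec:groups}.

\subsection{Definitions and background}

A \emph{loop} is a set $Q$ with a multiplication and an identity element $1$ such that all left and right multiplications are bijections. We write $R_a$ for the map $z\mapsto za$. The loop is a \emph{Bol loop} if
\[
R_aR_bR_a=R_{(ab)a}\qquad\text{for all } a,b\in Q.
\]
Taking $b$ with $ab=1$, we see that $R_a^{-1}=R_b$ is again a right multiplication.

In a finite loop, every non-empty subset that is closed under multiplication is a subloop, and the order of every homomorphic image divides the order of the loop. Two loops $(Q,\cdot)$ and $(Q',\circ)$ are \emph{isotopic} if there are bijections $f,g,h:Q\to Q'$ with $h(a\cdot b)=f(a)\circ g(b)$ for all $a,b\in Q$.

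\begin{defn}
Let $Q$ be a finite loop. A \emph{Hall $\pi$-subloop} of $Q$ is a subloop of order $|Q|_\pi$. When $\pi=\{p\}$, it is called a \emph{Sylow $p$-subloop}.
\end{defn}

The next two lemmas are a version of the known correspondence between Bol loops, their reflections and twisted subgroups; compare \cite{Asch98, FKP06, FN93, Glaub68}. We include proofs in the form that we need.

Let $(G,t,\Omega)$ be a sharp triple and let $x\in\Omega$. For $v\in\Omega$, denote by $k_v$ the element of $I(G)$ with $x^{k_v}=v$. Let $L(x)$ be the set $\Omega$ with the multiplication
\[
u\cdot v=u^{k_v}.
\]

\begin{lem}\label{l:loop}
With this notation, the following hold.
\begin{enumerate}[(i)]
\item $L(x)$ is a Bol loop with identity element $x$.
\item For $x,y\in\Omega$, the loops $L(x)$ and $L(y)$ are isotopic.
\item The subloops of $L(x)$ are exactly the orbits $x^A$ of the $t$-invariant subgroups $A$ with $|x^A|=|I(A)|$. In particular, $L(x)$ has a Hall $\pi$-subloop if and only if $x$ is $\pi$-good.
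\end{enumerate}
\end{lem}

\begin{proof}
(i) We have $k_x=1$ and $x\cdot v=v$. Right multiplications are bijective because they come from $G$, and left multiplications are bijective by sharpness. The element $k_uk_vk_u$ lies in $I(G)$ and sends $x$ to $(u\cdot v)\cdot u$. So it equals $k_{(u\cdot v)\cdot u}$, which gives the Bol identity.

(ii) Let $g$ be the permutation of $\Omega$ that sends $x^k$ to $y^k$ for each $k\in I(G)$. The product of $u$ and $v$ in $L(x)$ is the product of $u$ and $g(v)$ in $L(y)$.

(iii) If $|x^A|=|I(A)|$, then $I(A)$ maps $x$ onto $x^A$. Hence $k_v\in A$ for all $v\in x^A$, and $x^A$ is closed under multiplication. Conversely, let $S$ be a subloop and put $A=\langle k_v\mid v\in S\rangle$. Then $A$ is $t$-invariant and $x^A=S$. Every element of $I(A)$ sends $x$ into $S$, so $I(A)=\{k_v\mid v\in S\}$ and $|I(A)|=|S|$.
\end{proof}

For the converse we use the $Z^*$-theorem, in the same way as \cite[Section 2.3]{MSW19}. Here $O(\Gamma)$ is the largest normal subgroup of odd order in $\Gamma$.

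\begin{lem}[\cite{Glaub66}]\label{l:Zstar}
Let $t$ be an involution of a finite group $\Gamma$ that commutes with none of its other conjugates. Then the image of $t$ is central in $\Gamma/O(\Gamma)$.
\end{lem}

\begin{lem}\label{l:triple}
Every Bol loop $Q$ of odd order is isomorphic to $L(x)$ for some sharp triple $(G,t,\Omega)$ and some $x\in\Omega$.
\end{lem}

\begin{proof}
For $a\in Q$, define an involution $t_a$ of $Q\times\{1,2\}$ by
\[
(z,1)\mapsto(zR_a,2),\qquad (z,2)\mapsto(zR_a^{-1},1).
\]
Let $D=\{t_a\mid a\in Q\}$ and $\Gamma=\langle D\rangle$. By the Bol identity, $R_bR_a^{-1}R_b=R_c$ for some $c\in Q$, and then $t_bt_at_b=t_c$. So $D$ is a normal set of involutions in $\Gamma$. Since $Q$ is a loop, distinct elements of $D$ do not agree at any point.

Let $\rho=t_at_b$ and let $j$ be an integer. The element $s=t_a\rho^j$ is conjugate to $t_a$ or to $t_b$, so $s\in D$. If $\rho^j=t_as$ fixes a point, then $t_a$ and $s$ agree at that point, and hence $\rho^j=1$. Thus $\langle\rho\rangle$ acts semiregularly on $Q\times\{1\}$, and the order of $\rho$ divides the odd number $|Q|$.

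It follows that $D$ is a single conjugacy class and that no two distinct elements of $D$ commute. Put $t=t_1$ and $G=O(\Gamma)$. By Lemma~\ref{l:Zstar}, $D\subseteq Gt$ and so $\Gamma=G\rtimes\langle t\rangle$. By Lemma~\ref{l:coprime}(i), $I(G)=\{t_at\mid a\in Q\}$.

The group $G$ has odd order, so it preserves $\Omega=Q\times\{1\}$, and $t_at$ acts on $\Omega$ as $R_a$. Therefore $(G,t,\Omega)$ is a sharp triple and $L(x)\cong Q$ for $x=(1,1)$.
\end{proof}

\subsection{Sylow and Hall subloops}

For distinct odd primes $p$ and $r$, let $Q(p,r)$ be the loop $L(x)$ given by the triple and the point of Theorem~\ref{t:triples}(iii). By Lemma~\ref{l:loop}, it is a Bol loop of order $p^2r^{d(p,r)}$ in which every subloop of $p$-power order has at most $p$ elements.

\begin{thm}\label{t:main}
Let $n$ be an odd positive integer and let $p$ be an odd prime. The following are equivalent.
\begin{enumerate}[(i)]
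\item Some Bol loop of order $n$ has no Sylow $p$-subloop.
\item $p^2r^{d(p,r)}$ divides $n$ for some odd prime $r\neq p$.
\end{enumerate}
\end{thm}

\begin{proof}
That (i) implies (ii) follows from Lemmas~\ref{l:triple} and~\ref{l:loop}(iii) and Theorem~\ref{t:triples}(ii).

Suppose that $n=p^2r^{d(p,r)}m$ and let $Q=Q(p,r)\times C$, where $C$ is a cyclic group of order $m$. Let $S$ be a subloop of $Q$ of $p$-power order. Its projections to the two factors are homomorphic images of $S$, so they are subloops of $p$-power order. Their orders are at most $p$ and $m_p$, respectively. Hence $|S|\leq p\,m_p<n_p$.
\end{proof}

\begin{rmk}
The odd orders below $300$ in which Sylow's theorem fails are $63$, $117$, $171$, $189$, $225$ and $279$, in each case for $p=3$. For $p=5$, the first such order is $5^2\cdot11^2$. The assumption that $n$ is odd cannot be dropped, as the loop of order $96$ from \cite{BS10, Nagy09} shows.
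\end{rmk}

\begin{rmk}
The loop $Q(3,7)$ of order $63$ has a simple description. Its elements are the affine reflections of $\mathbb{F}_7^3$ that replace two coordinates $(\xi_i,\xi_j)$, where $i<j$, by
\[
\bigl(\lambda\xi_j+c,\ \lambda^{-1}(\xi_i-c)\bigr),\qquad \lambda\in\{1,2,4\},\quad c\in\mathbb{F}_7.
\]
Fix two of these, $t$ and $x$, with distinct parallel mirrors. Then $u\cdot v=u^{at}$, where $a$ is the unique reflection in the set with $x^a=v^t$. This Bol loop has no subloop of order $9$.
\end{rmk}

Hall's theorem fails for every set of primes for which it has any content, but it can always be restored by passing to an isotope.

\begin{thm}\label{t:Hall}
\begin{enumerate}[(i)]
\item Let $\pi$ be a set of primes that contains some, but not all, of the odd primes. Then there is a Bol loop of odd order with no Hall $\pi$-subloop.
\item Every Bol loop of odd order is isotopic to a Bol loop that has Hall $\pi$-subloops for all sets of primes $\pi$.
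\end{enumerate}
\end{thm}

\begin{proof}
For (i), take $Q(p,r)$ with $p\in\pi$ and $r\notin\pi$. Part (ii) follows from Lemma~\ref{l:triple}, Theorem~\ref{t:triples}(i) and Lemma~\ref{l:loop}.
\end{proof}

In particular, the theorems of Sylow and Hall hold for every Bol loop of odd order that is isomorphic to all of its loop isotopes.

\subsection{Further examples}

By Cauchy's theorem \cite{FKP06}, a Bol loop of odd order divisible by $p$ has a subloop of order $p$. No larger subloop of $p$-power order can be guaranteed, however large the power of $p$ dividing the order may be.

\begin{prop}
Let $p$ and $r$ be distinct odd primes and let $a\geq2$. For some $b\geq1$, there is a Bol loop of order $p^ar^b$ in which every subloop of $p$-power order has at most $p$ elements.
\end{prop}

\begin{proof}
Let $E=\mathbb{F}_p^a$ and let $P$ be the group $E\times\Lambda^2E$ with multiplication
\[
(w,s)(w',s')=(w+w',\ s+s'+w\wedge w').
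\]
Let $t$ be the automorphism $(w,s)\mapsto(-w,s)$. Then $C_P(t)=\{(0,s)\mid s\in\Lambda^2E\}$ and $I(P)=\{(w,0)\mid w\in E\}$. The product of $(w,0)$ and $(w',0)$ lies in $I(P)$ only if $w$ and $w'$ are linearly dependent. So every subgroup contained in $I(P)$ has order at most $p$.

Let $V$ be the group algebra $\mathbb{F}_r[P]$, with $P$ acting by right multiplication and $t$ acting through its action on the basis $P$. Take $1\neq g\in I(P)$ and put $v=g-g^{-1}\in I(V)$. If $h\in P$ fixes $v$, then $gh-g^{-1}h=g-g^{-1}$. Since $r$ is odd, comparing coefficients gives $h=1$. Lemmas~\ref{l:affine} and~\ref{l:loop} now show that $L(t^v)$, which has order $p^a|I(V)|$, is as required.
\end{proof}

Sylow's theorem can also fail for all the relevant primes at once.

\begin{prop}
Let $p$ and $r$ be distinct odd primes. The Bol loop $Q=Q(p,r)\times Q(r,p)$ has no Sylow subloop for either prime divisor of its order.
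\end{prop}

\begin{proof}
By symmetry, it suffices to consider a subloop $S$ of $p$-power order. Its projection to $Q(p,r)$ has order at most $p$. By Lemma~\ref{l:loop}(iii), its projection to $Q(r,p)$ has order $|I(A)|$ for a $t$-invariant subgroup $A$ of the corresponding group. By Lemmas~\ref{l:hall} and~\ref{l:coprime}(iii), $I(A)$ lies in a $t$-invariant Sylow $p$-subgroup, so $|I(A)|\leq|Q(r,p)|_p$. Hence $|S|\leq|Q|_p/p$.
\end{proof}

\end{document}
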